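\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Characterization of Endpoint Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\citet{miller} shows that a rule for aggregating intervals is responsive, anonymous, continuous, and ordinally neutral exactly when each of its endpoints has a fixed rank among the corresponding individual endpoints.
I give a shorter proof.
An explicit relabeling of the line shows that each aggregate endpoint is supplied by some agent.
Because the profiles with sorted endpoints form a convex set, the rank of that agent cannot change.
There is no need to prove first that the two endpoints are aggregated independently, or to reduce profiles to a normal form.
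The same approach yields Miller's characterization by strategyproofness, without the use of phantom voters.
\end{abstract}

\section{Introduction}

A court that applies a community standard must turn many opinions about acceptable conduct into one.
\citet{miller} models each opinion as an interval of the real line, and asks how $n$ such intervals should be combined.
His answer is the family of \textit{endpoint rules}: fix two ranks $p$ and $q$, and tolerate everything between the $p$-th lowest lower endpoint and the $q$-th highest upper endpoint.

Miller's main theorem singles out these rules by four axioms.
Wider individual intervals must lead to a weakly wider aggregate (\textit{responsiveness}), the names of the agents must not matter (\textit{anonymity}), the aggregate must not jump (\textit{continuity}), and the rule must commute with increasing relabelings of the line (\textit{ordinal neutrality}).
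If left and right are also treated alike (\textit{direction neutrality}), then $p=q$.

I prove this theorem from two observations.
First, hold the agents' lower endpoints in place and push every other point of the line to the right.
Each individual interval weakly widens, and so the aggregate must weakly widen too.
The aggregate lower endpoint therefore cannot have been pushed to the right, which means that it is the lower endpoint of some agent.

Second, consider all profiles in which agent 1 has the lowest lower endpoint, agent 2 the next lowest, and so on, without ties.
These profiles form a convex set.
A continuous rule can switch from following one agent to following another only at a tie, and so it follows a single agent $p$ throughout this set.
Up to the names of the agents, every profile is a limit of such profiles.
Thus the rule always takes the $p$-th lowest lower endpoint.
Both observations apply equally to upper endpoints.

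\subsection{Strategyproofness}

Miller's second theorem characterizes the same family by anonymity, strategyproofness, and translation equivariance.
His proof goes through a description of all anonymous and strategyproof rules, which rests on the phantom voter theorem of \citet{moulin}.
The second observation above offers a direct route, because it involves neither responsiveness nor neutrality.
It is enough to check that the rule is continuous and that it takes its endpoints from the agents.
I derive both facts from one inequality.

\subsection{Other literature}

The closest work is the proof in \citet{miller}, which is the simplest earlier proof that I know.\footnote{All comparisons are with the revised version of that paper, in which the neutrality axioms are called ordinal and direction neutrality and the proof of Theorem 1 has four steps.}
The conclusion of my first observation is his Step 1, and the idea of obtaining it from a relabeling that widens every interval is his.
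I supply a formula for the relabeling that handles both endpoints.
The profile used to bound $p+q$ and the reflection identity used for direction neutrality are also his.
What I replace is the central part of his proof, Steps 2 and 3.

The principle behind the second observation is known.
\citet{ovchinnikov} notes that a continuous selection from finitely many linear functions must agree with just one of them on any connected region where no two are equal.
The contribution of this note is to apply that principle directly to the space of interval profiles, where it does the main work in both of Miller's theorems.

For the aggregation of numbers, the link between ordinal invariance and order statistics goes back at least to \citet{orlov}; see \citet{marichal}, the survey of \citet{mm}, and the characterization of quantiles in \citet{chambers}.
The situation with intervals differs in that an aggregate endpoint is a function of $2n$ constrained variables, which anonymity allows one to permute only in pairs.

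The preferences over intervals used below come from \citet{block} and \citet{fc}.
The inequality that I derive from strategyproofness is a form of the uncompromisingness property of \citet{bj}.
Interval versions of that property appear in \citet[Lemma 1]{miller} and in \citet{yu}, which describes all strategyproof rules in a closely related model.
\citet{jia} obtains order statistic rules from strategyproofness, translation equivariance, and further conditions in Euclidean space.
None of the results cited in this subsection is assumed in the proofs.

\section{Endpoint Rules}

There is a set $N=\{1,\dots,n\}$ of agents, where $n\geq 2$.
A \textit{standard} is an interval $(a,b)$ with $a,b\in\R$ and $a<b$, and $\Sigma$ denotes the set of standards.
An \textit{aggregation rule} is a function $f:\Sigma^N\rightarrow\Sigma$.

I identify a profile $S\in\Sigma^N$ with the list of its $2n$ endpoints.
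This makes $\Sigma^N$ the open convex subset of $\R^{2n}$ on which $\inf S_i<\sup S_i$ for every $i$.
Both $\Sigma$ and $\Sigma^N$ carry the Euclidean topology.\footnote{This is Miller's topology. His basic open sets in $\Sigma$ are the open rectangles whose closures lie in the half-plane $\{a<b\}$, and these form a base for the Euclidean topology of that half-plane.}
Write $\Phi$ for the set of strictly increasing bijections $\phi:\R\rightarrow\R$.
Each $\phi\in\Phi$ sends the standard $(a,b)$ to $(\phi(a),\phi(b))$.
Similarly, $-(a,b)=(-b,-a)$ and $(a,b)+t=(a+t,b+t)$.
These operations are applied to profiles agent by agent, giving $\phi S$, $-S$, and $S+t$.

Miller's five axioms are as follows.

\begin{description}
\item[Responsiveness:] $f(S)\subseteq f(T)$ whenever $S_i\subseteq T_i$ for every $i\in N$.
\item[Anonymity:] $f(S)=f(T)$ whenever $T$ is obtained from $S$ by permuting the agents.
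\item[Continuity:] The function $f$ is continuous.
\item[Ordinal neutrality:] $f(\phi S)=\phi(f(S))$ for all profiles $S$ and all $\phi\in\Phi$.
\item[Direction neutrality:] $f(-S)=-f(S)$ for all profiles $S$.
\end{description}

Counting with multiplicity, let $\ell_p(S)$ be the $p$-th lowest of the numbers $\inf S_i$, and let $u_q(S)$ be the $q$-th highest of the numbers $\sup S_i$.
The \textit{endpoint rules} are the rules
$$f^{p,q}(S)=\bigl(\ell_p(S),u_q(S)\bigr),\qquad p,q\in N,\quad p+q\leq n+1.$$
Those with $p=q$ are called \textit{symmetric}.
To see that $f^{p,q}(S)$ is a standard, observe that at least $n+1-p$ agents have $\inf S_i\geq\ell_p(S)$, and at least $n+1-q$ agents have $\sup S_i\leq u_q(S)$.
These counts add up to more than $n$, so some agent has $\ell_p(S)\leq\inf S_i<\sup S_i\leq u_q(S)$.

\begin{thm}[Miller]\label{mainthm}
The responsive, anonymous, continuous, and ordinally neutral aggregation rules are exactly the endpoint rules.
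Among these, the direction neutral rules are exactly the symmetric ones.
\end{thm}

The proof, given in the appendix, is organized around one property.

\begin{description}
\item[Endpoint selection:] For every profile $S$ there are agents $i$ and $j$ such that $\inf f(S)=\inf S_i$ and $\sup f(S)=\sup S_j$.
\end{description}

The first observation of the introduction is that responsiveness and ordinal neutrality imply endpoint selection.
The second gives the following lemma.

\begin{lem}\label{lem:rank}
Every anonymous and continuous aggregation rule that satisfies endpoint selection is an endpoint rule.
\end{lem}

The lemma is where the proof becomes simpler.
After establishing endpoint selection, Miller proceeds in three stages.
He shows, by a connectedness argument, that the aggregate lower endpoint does not depend on the individual upper endpoints.
He then returns to ordinal neutrality, constructing a second relabeling that carries the lower endpoints of a profile without ties to $1,\dots,n$; independence lets him compare the result with a reference profile, and the inverse relabeling carries the answer back.
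Finally, he invokes continuity again to deal with ties.

Here connectedness is applied to a larger set, on which all $2n$ endpoints vary at once.
This is no harder, and it fixes the rank immediately.
The independence step, the second relabeling, and the comparison with a reference profile all drop out.
Each of the four axioms is used at a single point in deriving the rule.
The argument also shows more: once endpoint selection is known, responsiveness and ordinal neutrality have no further role.
This is what allows the lemma to be reused in the next section.

\section{Strategyproofness}

Say that a standard $R$ is \textit{between} standards $X$ and $Y$ if $\inf R$ lies weakly between $\inf X$ and $\inf Y$, and $\sup R$ lies weakly between $\sup X$ and $\sup Y$.
A complete and transitive preference $\succeq$ on $\Sigma$ is \textit{single-peaked with peak $X$} if it ranks $X$ strictly above every other standard, and $R\succeq Y$ whenever $R$ is between $X$ and $Y$.

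\begin{description}
\item[Strategyproofness:] If the profiles $S$ and $S'$ differ only in the standard of agent $i$, then $f(S)\succeq f(S')$ for every single-peaked $\succeq$ with peak $S_i$.
\item[Translation equivariance:] $f(S+t)=f(S)+t$ for all profiles $S$ and all $t\in\R$.
\end{description}

\begin{thm}[Miller]\label{thm:sp}
The anonymous, strategyproof, and translation equivariant aggregation rules are exactly the endpoint rules.
\end{thm}

Under a strategyproof rule, an agent can move an aggregate endpoint only within the range that her own endpoint travels.
This makes the rule continuous.
It also means that an aggregate endpoint that belongs to no agent stays in place when all agents shift slightly, which translation equivariance forbids.
Lemma~\ref{lem:rank} then applies.
The appendix contains the details.

\section{Conclusion}

Both characterizations of the endpoint rules reduce to one fact: an anonymous and continuous rule that takes its endpoints from the agents must take them at fixed ranks.

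The proof of this fact (Step 1 of the proof of Lemma~\ref{lem:rank}) requires only that the domain be open, convex, and closed under permutations of the agents.
It therefore also covers some restricted domains, such as the one in which every individual standard must exceed a given length, where arbitrary relabelings of the line are not available.

\section*{Appendix}

Throughout, $e$ stands for either $\inf$ or $\sup$, so that the two endpoints can be treated together.

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Let $f$ satisfy anonymity, continuity, and endpoint selection.

\textbf{Step 1:} For each $e$ there is a $k\in N$ such that $e(f(S))$ is the $k$-th lowest of $e(S_1),\dots,e(S_n)$ at every profile $S$.

Define
$$C=\{S\in\Sigma^N: e(S_1)<\cdots<e(S_n)\},\qquad D_i=\{S\in\Sigma^N: e(f(S))=e(S_i)\}.$$
The sets $D_1,\dots,D_n$ are closed in $\Sigma^N$ by continuity, and they cover $\Sigma^N$ by endpoint selection.
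No two of them meet within $C$.
The set $C$ is defined by linear inequalities, so it is convex and hence connected.
A connected set cannot be split into a finite number (two or more) of disjoint, non-empty, relatively closed pieces, and so $C\subseteq D_k$ for some $k$.

A profile with $e(S_1)\leq\cdots\leq e(S_n)$ is the limit, as $\varepsilon\downarrow 0$, of the profiles $(S_i+i\varepsilon)_{i\in N}\in C$, so it too lies in the closed set $D_k$.
Every profile can be put in this order by permuting the agents, and so anonymity gives the claim.

\textbf{Step 2:} By Step 1, there are $p,q\in N$ such that $f(S)=(\ell_p(S),u_q(S))$ for all $S$.
At the profile $T$ with $T_i=(i,i+1)$, this reads $f(T)=(p,\,n+2-q)$.
As $f(T)$ is non-empty, $p+q\leq n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
\textbf{Step 1:} A rule $f$ that satisfies the four axioms is an endpoint rule.

For a finite non-empty set $E\subset\R$, define
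$$\phi_E(x)=x+\tfrac12\min_{y\in E}|x-y|.$$
This function is continuous and piecewise linear with slopes $\frac12$ and $\frac32$, so $\phi_E\in\Phi$.
It fixes the points of $E$ and moves all other points strictly to the right.

Given a profile $S$, let $L$ and $U$ be its sets of lower and upper endpoints, and write $f(S)=(a,b)$.
For every agent $i$ we have $\phi_U(S_i)\subseteq S_i\subseteq\phi_L(S_i)$.
Responsiveness and ordinal neutrality give
$$\phi_U(f(S))\subseteq f(S)\subseteq\phi_L(f(S)).$$
Hence $\phi_L(a)\leq a$ and $\phi_U(b)\leq b$; that is, $a\in L$ and $b\in U$.
This is endpoint selection, and Lemma~\ref{lem:rank} applies.

\textbf{Step 2:} Endpoint rules satisfy the four axioms.

The $k$-th lowest of $x_1,\dots,x_n$ equals $\min_{J\subseteq N,\,|J|=k}\max_{j\in J}x_j$.
This expression is symmetric, is continuous, and commutes with every $\phi\in\Phi$, which gives anonymity, continuity, and ordinal neutrality.
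It is also weakly increasing in each $x_j$.
Widening the individual standards therefore weakly lowers $\ell_p$ and weakly raises $u_q$, which gives responsiveness.

\textbf{Step 3:} The rule $f^{p,q}$ is direction neutral exactly when $p=q$.

Reflection exchanges lower and upper endpoints and reverses their order, so $-f^{p,q}(-S)=f^{q,p}(S)$.
Direction neutrality thus says that $f^{p,q}=f^{q,p}$.
This is true if $p=q$.
If $p\neq q$, it fails at any profile with distinct lower endpoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Let $f$ satisfy the three axioms, fix $e$, and write $g(S)=e(f(S))$.

\textbf{Step 1:} If $S$ and $S'$ differ only in the standard of agent $i$, and $g(S)<g(S')$, then
\begin{equation}\label{eq:move}
e(S_i)\leq g(S)<g(S')\leq e(S'_i).
\end{equation}

Let $d(X,Y)=|\inf X-\inf Y|+|\sup X-\sup Y|$.
For $M>0$, consider the loss functions
\begin{align*}
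\lambda(X)&=d(X,S_i)+M\max\{e(S_i)-e(X),\,0\},\\
\lambda'(X)&=d(X,S'_i)+M\max\{e(X)-e(S'_i),\,0\}.
\end{align*}
With lower losses preferred, these represent single-peaked preferences with peaks $S_i$ and $S'_i$: each vanishes only at its peak, and no term increases as the endpoints of $X$ move toward those of the peak.

If $g(S)<e(S_i)$, then the coefficient of $M$ in $\lambda$ is strictly smaller at $f(S')$ than at $f(S)$.
For large $M$, an agent with loss $\lambda$ gains by reporting $S'_i$.
If $g(S')>e(S'_i)$, then the coefficient of $M$ in $\lambda'$ is strictly smaller at $f(S)$ than at $f(S')$.
For large $M$, an agent with loss $\lambda'$ gains by reporting $S_i$.
Strategyproofness excludes both cases, which proves \eqref{eq:move}.

\textbf{Step 2:} The rule $f$ is an endpoint rule.

By \eqref{eq:move}, whenever one agent's change of report moves $g$, in either direction, the old and new values of $g$ both lie weakly between her old and new values of $e$.
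Changing reports one at a time gives $|g(S)-g(T)|\leq\sum_i|e(S_i)-e(T_i)|$ for all profiles $S$ and $T$, so $g$ is continuous.

Next, suppose that at some profile $S$ the value $x=g(S)$ differs from every $e(S_i)$.
Choose $t$ with $0<t<\min_i|x-e(S_i)|$, and replace $S_i$ by $S_i+t$ for one agent at a time.
None of the intervals $[e(S_i),e(S_i)+t]$ contains $x$, so none of these replacements moves $g$ away from $x$.
Thus $g(S+t)=x$, whereas translation equivariance requires $g(S+t)=x+t$.

As this reasoning applies to both choices of $e$, the rule satisfies continuity and endpoint selection.
By Lemma~\ref{lem:rank}, it is an endpoint rule.

\textbf{Step 3:} Endpoint rules satisfy the three axioms.

Anonymity and translation equivariance follow from Theorem~\ref{mainthm}, since translations belong to $\Phi$.
For an endpoint rule, $g(S)$ is the $k$-th lowest of the numbers $e(S_j)$, for a fixed $k$.
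Let $S$ and $S'$ differ only in the standard of agent $i$.
If $e(S_i)<g(S)$, then at least $n+1-k$ agents $j\neq i$ have $e(S_j)\geq g(S)$, and so $g(S')\geq g(S)$.
If $e(S_i)>g(S)$, then at least $k$ agents $j\neq i$ have $e(S_j)\leq g(S)$, and so $g(S')\leq g(S)$.
In these cases, and also when $e(S_i)=g(S)$, the value $g(S)$ lies weakly between $e(S_i)$ and $g(S')$.
Hence $f(S)$ is between $S_i$ and $f(S')$, and every single-peaked preference with peak $S_i$ has $f(S)\succeq f(S')$.
\end{proof}

\end{document}
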